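\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\scal}{{\mathcal S}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}_2}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title{Extremal fluctuations of random zeros on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

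\begin{document}

\begin{abstract}
We determine how much the simultaneous zeros of $k$ Gaussian holomorphic sections can fluctuate when the linear system and the Gaussian measure are arbitrary. For i.i.d.\ sections, every centered smooth linear statistic is dominated in the convex order by an optimal multiple of $\log|\det G/\det G'|$, where $G,G'$ are independent $k\times k$ Gaussian matrices. In particular, we obtain the best constant in Shiffman's bound for the standard deviation; it grows like $\sqrt{\log k}$. For every polarized manifold and every test form, we find the exact asymptotics of the largest variance in degree $N$. We also find the best constants for sections that are not identically distributed or not independent.
\end{abstract}

\maketitle

\section{Introduction}

This paper treats an extremal problem: how large can the fluctuations of the common zeros of $k$ Gaussian holomorphic sections be, if the linear system and the Gaussian measure may be chosen freely? For a single section, a variance bound independent of these choices was given by Shiffman and Zelditch \cite{SZ1}, and an exponential tail bound by Sodin \cite{So}, who built on work of Offord. Dinh and Sibony \cite{DS} proved equidistribution of simultaneous zeros with speed $\log N/N$ in degree $N$. Shiffman \cite{Sh} then found a variance inequality, recalled in \eqref{shiffman} below, which holds in every codimension for every Gaussian measure, and he deduced almost sure convergence of the zeros. Estimates of this type have since been proved for non-Gaussian laws and for sequences of line bundles (see \cite{Ba,BG}), without identifying the best constants. For the special inner products that come from a positively curved metric the variance is much smaller. Its asymptotics were found in \cite{ST,SZ3}, and asymptotic normality in higher codimension was recently proved by Guo \cite{Gu}.

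To state our results, let $L$ be an ample line bundle on a compact K\"ahler manifold $(M,\om)$ of dimension $m$, and let $1\le k\le m$. By an {\it ensemble\/} we mean a nonzero subspace of $H^0(M,L)$ with the complex Gaussian measure of some Hermitian inner product. For a system $\s=(s_1,\dots,s_k)$ of independent sections taken from such ensembles, $Z_\s$ denotes the current of integration over the common zeros that lie outside the union $B$ of the base point sets. We fix a smooth real $(m-k,m-k)$-form $\phi$, whose support is allowed to meet $B$, and study
$$X=(Z_\s,\phi)-\E(Z_\s,\phi).$$
Since base points are allowed, ampleness is no restriction on a projective manifold. Indeed, multiplication by a fixed section moves any linear system into an ample bundle and almost surely leaves $Z_\s$ unchanged.

We write $dd^c=\frac i\pi\partial\bar\partial$. For a real $(p,p)$-form $\chi$, we let $\|\chi\|_\infty$ be the least $C$ such that $|\chi|\le C\om^p$ on every complex $p$-plane tangent to $M$, and we put
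$$D(\phi)=\|dd^c\phi\|_\infty\int_M\om^{m-k+1}\wedge c_1(L)^{k-1}.$$
The main theorem of \cite{Sh} says that, for i.i.d.\ sections and $\phi$ supported in $M\sm B$,
\begin{equation}\label{shiffman}
\sqrt{\var X}\le C_m\,D(\phi).
\end{equation}

Our main result replaces \eqref{shiffman} by an optimal comparison of laws. For integrable random variables, we write $X\preceq Y$ (the {\it convex order\/}) if $\E\Psi(X)\le\E\Psi(Y)$ for all convex $\Psi:\R\to\R$. Let $G,G'$ be independent $k\times k$ matrices with i.i.d.\ standard complex Gaussian entries, and set
$$\La_k=\log\left|\frac{\det G}{\det G'}\right|,\qquad
\kappa_k=\frac14\var\La_k=\frac18\sum_{j=1}^k\sum_{l\ge j}\frac1{l^2}.$$
Thus $\La_k$ is the sum of $\log|z|$ over the points of the spherical ensemble \cite{Kr}. We have $\kappa_1=\pi^2/48$ and $\kappa_k=\frac18\log k+O(1)$.

\begin{theo}\label{main}
If $s_1,\dots,s_k$ are independent sections from one ensemble, then
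\begin{equation}\label{cx}
X\preceq\half D(\phi)\,\La_k.
\end{equation}
In particular, $\var X\le\kappa_kD(\phi)^2$, and if $D(\phi)>0$,
$$\E\,e^{4\mu X/D(\phi)}\le\prod_{j=1}^k\frac{\Gamma(j+\mu)\Gamma(j-\mu)}{\Gamma(j)^2},\qquad -1<\mu<1.$$
For all $m\ge k$ and all convex $\Psi$, the supremum of $\E\Psi(X)$ over data of dimension $m$ with $D(\phi)=1$ equals $\E\Psi(\half\La_k)$, even if base points are excluded.
\end{theo}

Hence the best constant in \eqref{shiffman}, with our normalization, is $\sqrt{\kappa_k}$ in codimension $k$, and $C_m=\sqrt{\kappa_m}$ serves for all codimensions.

Next we fix $M$, $L$ and $\phi$ and let the degree grow. For sections of $L^N$ we write $\wt Z_\s=N^{-k}Z_\s$; by \cite[Th.~1.2]{Sh}, the variance of $(\wt Z_\s,\phi)$ is $O(N^{-2})$. The exact constant is governed by the seminorm
$$\|\phi\|_L=\sup\left\{\int_M|dd^c\phi\wedge\theta^{k-1}|\ :\ \theta\mbox{ a K\"ahler form in }c_1(L)\right\}.$$
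It does not involve $\om$, and it satisfies $\|\phi\|_L\le D(\phi)$ and $\|\phi\|_{L^N}=N^{k-1}\|\phi\|_L$.

\begin{theo}\label{exact}
For $N\ge1$ and a system $\s_N$ of $k$ independent sections from any one ensemble in $H^0(M,L^N)$,
\begin{equation}\label{varL}
\var(\wt Z_{\s_N},\phi)\le\kappa_k\,\|\phi\|_L^2\,N^{-2}.
\end{equation}
Conversely, for every $M$, $L$, $k$ and $\phi$, there are inner products on the full spaces $H^0(M,L^N)$ for which $N^2\var(\wt Z_{\s_N},\phi)\to\kappa_k\|\phi\|_L^2$.
\end{theo}

In \cite[Th.~1.2]{Sh}, the $k$ sections may come from different ensembles. The extremal law is then a different one:

\begin{theo}\label{indep}
For a system $\s_N$ of independent sections from any $k$ ensembles in $H^0(M,L^N)$,
\begin{equation}\label{cxindep}
N(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)\preceq\half\|\phi\|_L\big(\La_1^{(1)}+\dots+\La_1^{(k)}\big),
\end{equation}
where the $\La_1^{(j)}$ are independent copies of $\La_1$. For every $M$, $L$, $k$ and $\phi$, there are $k$-tuples of inner products on the spaces $H^0(M,L^N)$ for which the left side converges in law to the right side.
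\end{theo}

Independence can be dropped as well. A correlated system is a random section of $L^{\oplus k}$, and we may as well take any vector bundle.

\begin{theo}\label{bundle}
Let $E\to(M,\om)$ be a holomorphic vector bundle of rank $k$, and let $\scal\subset H^0(M,E)$ be a subspace that generates $E$, with any Gaussian measure. Then
\begin{equation}\label{varE}
\var(Z_s,\phi)\le\frac{\pi^2}{48}\left(\|dd^c\phi\|_\infty\int_M\om^{m-k+1}\wedge c_{k-1}(E)\right)^2.
\end{equation}
The constant is best possible for all $m\ge k$, already for bundles $L^{\oplus k}$.
\end{theo}

The best constant in $\var X\le C\,D(\phi)^2$ is therefore $\kappa_k\sim\frac18\log k$ for i.i.d.\ sections, $\frac{\pi^2}{48}k$ for independent sections, and $\frac{\pi^2}{48}k^2$ for correlated systems that generate $L^{\oplus k}$. These bounds also sharpen the almost sure convergence in \cite[Cor.~1.3]{Sh}. In the following statement, the joint law of the systems of different degrees is arbitrary.

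\begin{cor}\label{as}
For systems $\s_N$ as in Theorem \ref{indep}, almost surely
$$\limsup_{N\to\infty}\frac N{\log N}\big|(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)\big|\le\frac14\|\phi\|_L.$$
For correlated Gaussian systems $\s_N$ in subspaces that generate $(L^N)^{\oplus k}$, we have $\wt Z_{\s_N}-\E\wt Z_{\s_N}\to0$ weak$^*$ almost surely.
\end{cor}

The corollary applies, for instance, to the polynomial systems of \cite{Sh} that are orthonormalized on a compact set or have a prescribed Newton polytope.

Two refinements are not obtained here. For $k\ge2$, we do not prove \eqref{cx} with $\|\phi\|_L$ in place of $D(\phi)$, except for its consequence on the variance. In Theorem \ref{bundle} we treat only the variance.

As in \cite{Sh}, we reveal the sections one at a time. The new point is that, while $r$ sections of an i.i.d.\ system remain unrevealed, averaging over them reduces the conditional variance by a factor of order $1/(r+1)$, and the extremal configurations are linear spaces. We prove this in \S\ref{s-comp} for all convex functions and in \S\ref{s-var} for the variance with the seminorm $\|\phi\|_L$. Extremal ensembles are constructed in \S\ref{s-ext}.

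\section{Expected zeros and a martingale decomposition}\label{s-mart}

We first recall some formulas for an ensemble without base points. Let $S_0,\dots,S_n$ be an orthonormal basis, so that $s=\sum c_iS_i$ with $c$ a standard Gaussian vector. In a local frame $e$, write $S_i=f_ie$ and $F=(f_0,\dots,f_n)$, and put
$$\xi_z=\frac{\sum c_if_i(z)}{|F(z)|},\qquad \theta=dd^c\log|F|,\qquad P(z,w)=|\E\,\xi_z\bar\xi_w|.$$
Each $\xi_z$ is a standard complex Gaussian variable. The objects $|\xi_z|$, $\theta$ and $P$ are independent of the frame, and $\theta$ is a semipositive form representing the first Chern class. The Poincar\'e--Lelong formula reads
\begin{equation}\label{PL}
Z_s=\theta+dd^c\log|\xi|.
\end{equation}

Let $W$ be a compact complex submanifold, and let $t=(t_1,\dots,t_r)$ be independent sections from base point free ensembles with forms $\theta_1,\dots,\theta_r$. Almost surely their zero divisors meet $W$ transversally, and by \cite[Prop.~2.2]{Sh},
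\begin{equation}\label{crofton}
\E\int_{W\cap Z_t}\chi=\int_W\chi\wedge\theta_1\wedge\dots\wedge\theta_r.
\end{equation}
This is an identity of currents of order zero, so it holds for bounded Borel forms $\chi$. In particular, a null set in $W$ is almost surely a null set in $W\cap Z_t$, and
\begin{equation}\label{TV}
\int_W|\chi\wedge\theta_1\wedge\dots\wedge\theta_r|\le\E\int_{W\cap Z_t}|\chi|.
\end{equation}

\begin{lem}\label{ci}
Let $L$ be ample, and suppose that $t=(t_1,\dots,t_{k-1})\in H^0(M,L)^{k-1}$ vanishes transversally in an open set $O$. For every continuous real $(m-k+1,m-k+1)$-form $\chi$,
$$\int_{Z_t\cap O}|\chi|\le\sup_\theta\int_M|\chi\wedge\theta^{k-1}|,$$
where $\theta$ runs over the K\"ahler forms in $c_1(L)$.
\end{lem}

\begin{proof}
We may assume $k\ge2$. Choose a metric of positive curvature on $L$, with local weight $\psi=-\log|e|$, and write $t=fe$. The functions $u_\ep=\half\log(|f|^2+\ep e^{2\psi})$ are local potentials of K\"ahler forms $\theta_\ep\in c_1(L)$, and they decrease to $\log|f|$ as $\ep\to0$. In $O$, the polar set of $\log|f|$ has codimension $k-1$. Hence $\theta_\ep^{k-1}\to(dd^c\log|f|)^{k-1}=Z_t$ weakly in $O$ (see \cite[Ch.~III]{De}). The lemma follows because total variation is lower semicontinuous.
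\end{proof}

Now let $\scal_1,\dots,\scal_k\subset H^0(M,L)$ be arbitrary ensembles. By Hironaka's theorem, there is a smooth modification $\pi:\wt M\to M$, biholomorphic over $M\sm B$, on which all the base ideals become invertible. Dividing $\pi^*\scal_j$ by the equation of its fixed divisor, we obtain a base point free ensemble on $\wt M$. We let $\xi^j$ and $\theta_j$ refer to this ensemble, and we keep the letters $\phi,\om$ for the pull-backs of these forms. Let $W_j\subset\wt M$ be the common zero set of the first $j$ divided sections, with $W_0=\wt M$. Almost surely each $W_j$ is a submanifold of codimension $j$ in which $\pi^{-1}(B)$ is a null set. Thus $(Z_\s,\phi)=\int_{W_k}\phi$. We put
$$\Om=\|dd^c\phi\|_\infty\,\om^{m-k+1}.$$

\begin{prop}\label{mart}
Almost surely $X=\Delta_1+\dots+\Delta_k$, where
$$\Delta_j=\int_{W_{j-1}}\log|\xi^j_z|\,d\nu_j(z),\qquad
\nu_j=dd^c\phi\wedge\theta_{j+1}\wedge\dots\wedge\theta_k\big|_{W_{j-1}}.$$
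The signed measure $\nu_j$ depends only on $s_1,\dots,s_{j-1}$ and has total mass $0$, and the $\Delta_j$ are martingale differences. Moreover, if $\theta'_{j+1},\dots,\theta'_k$ are the forms given by any inner products on $\scal_{j+1},\dots,\scal_k$, then
\begin{align}
\int_{W_{j-1}}|dd^c\phi\wedge\theta'_{j+1}\wedge\dots\wedge\theta'_k|&\le\|\phi\|_L,\label{massL}\\
\int_{W_{j-1}}\Om\wedge\theta'_{j+1}\wedge\dots\wedge\theta'_k&\le D(\phi).\label{massD}
\end{align}
\end{prop}

\begin{proof}
Put $X_j=\int_{W_j}\phi\wedge\theta_{j+1}\wedge\dots\wedge\theta_k$. Then $X_0=\E X_k$ by \eqref{crofton}, and \eqref{PL} on $W_{j-1}$ gives $X_j-X_{j-1}=\Delta_j$. By Stokes' theorem $\nu_j$ has mass $0$. Since $\E\log|\xi^j_z|$ does not depend on $z$, the conditional mean of $\Delta_j$ vanishes.

For the last two inequalities, apply \eqref{TV} on $W_{j-1}$ with $k-j$ random sections $t$ for the new inner products. Up to a null set, $W_{j-1}\cap Z_t$ is almost surely a transversal intersection in $M\sm B$ of $k-1$ sections of $L$. So Lemma \ref{ci} applies, with $\chi=dd^c\phi$ or $\chi=\Om$.
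\end{proof}

\section{The comparison estimate}\label{s-comp}

This section contains the proofs of \eqref{cxindep} and \eqref{cx}. We use some standard properties of the convex order. For variables with equal means, it suffices to test the functions $(x-t)_+$. The order is preserved by a change of sign and by adding an independent variable. Finally, $aY\preceq bY$ if $\E Y=0$ and $0\le a\le b$.

We let $\tau_j$ denote a sum of $j$ independent exponential variables of mean one. Gram--Schmidt orthogonalization shows that $|\det G|^2$ has the law of a product of independent variables $\tau_1,\dots,\tau_k$. Hence, in law,
\begin{equation}\label{bartlett}
\La_k=Y_0+\dots+Y_{k-1},\qquad Y_r=\half\log(\tau_{r+1}/\tau'_{r+1}),
\end{equation}
with all the variables $\tau_j,\tau_j'$ independent. This gives the formulas for the variance and the exponential moments of $\La_k$ used in Theorem \ref{main}.

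We begin with the estimate for a single section.

\begin{lem}\label{logistic}
If a signed measure $\nu$ has mass $0$ and total variation at most $V$, then $\int\log|\xi_z|\,d\nu(z)\preceq\half V\La_1$.
\end{lem}

\begin{proof}
The positive and negative parts of $\nu$ have the same mass, at most $V/2$. By Jensen's inequality it suffices to show that $\log|\xi_z/\xi_w|\preceq\La_1$.

For $\la>1$, the Hermitian form $|\xi_z|^2-\la|\xi_w|^2$ in $c$ has rank at most two. Its eigenvalues $\mu_+\ge0\ge-\mu_-$ satisfy $\mu_+-\mu_-=1-\la$ and $\mu_+\mu_-=\la(1-P^2)$, where $P=P(z,w)$. Therefore
$$\Prob\big(|\xi_z|^2>\la|\xi_w|^2\big)=\frac{\mu_+}{\mu_++\mu_-}
=\frac12-\frac{\la-1}{2\sqrt{(\la-1)^2+4\la(1-P^2)}},$$
which is largest when $P=0$. The variable $\log|\xi_z/\xi_w|$ is symmetric, and $\Psi(x)+\Psi(-x)$ is nondecreasing on $[0,\infty)$ for convex $\Psi$. The claim follows.
\end{proof}

\noindent{\it Proof of \eqref{cxindep}:\/} It suffices to treat $N=1$. By \eqref{massL} and Lemma \ref{logistic}, we have $\Delta_j\preceq\half\|\phi\|_L\La_1$ conditionally on $s_1,\dots,s_{j-1}$. We can therefore replace $\Delta_k,\Delta_{k-1},\dots,\Delta_1$ in turn by independent copies of $\half\|\phi\|_L\La_1$, and no step decreases $\E\Psi(\sum\Delta_j)$.\qed

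\medskip
When the ensembles coincide, the factor $\theta^{k-j}$ in $\nu_j$ spreads the measure out. The next lemma measures this effect exactly. Recall that a $(p,p)$-form is {\it weakly positive\/} if it is nonnegative on all complex $p$-planes. Its product with semipositive $(1,1)$-forms is then nonnegative in top degree.

\begin{lem}\label{oneside}
Let $W$ be a compact complex submanifold and let $r\ge1$. Let $T$ be a closed weakly positive form on $W$ such that $\sigma=T\wedge\theta^r$ is a probability measure. Then
$$u(c):=\int_W\log|\xi_z|\,d\sigma(z)\ \preceq\ \half\log\tau_{r+1}-\half H_r,\qquad H_r=\sum_{l=1}^r\frac1l.$$
\end{lem}

\begin{proof}
Write $\rho=|\xi_z|^2$. At a given point $z$, choose the frame so that $|F(z)|=1$ and $dF(z)\perp F(z)$, and put $\beta=\frac i{2\pi}df\wedge d\bar f$ at $z$, where $f=\sum c_if_i$. This defines a smooth semipositive $(1,1)$-form $\beta$. It is Hermitian in $c$, it is independent of $\xi_z$ at $z$, and its sum over an orthonormal basis of vectors $c$ is $\theta$. In this frame one finds
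$$dd^c\rho=2(\beta-\rho\theta),\qquad\textstyle\frac i\pi\partial\rho\wedge\bar\partial\rho=2\rho\beta.$$
If $b$ is smooth on $[0,\infty)$ and $b(0)=0$, it follows that
$$b'(\rho)\beta-b(\rho)\theta=\frac12dd^c\int_0^\rho b(x)\frac{dx}x.$$
Stokes' theorem now gives
\begin{equation}\label{ibp}
\int\eta\,b'(\rho)\,d\sigma=r\int b(\rho)\,d\sigma,\qquad\mbox{where }\ r\beta\wedge T\wedge\theta^{r-1}=\eta\,T\wedge\theta^r.
\end{equation}
To see that $\eta$ is defined $\sigma$-a.e., let $|c|=1$. Then $\theta-\beta\ge0$, and since $\beta\wedge\beta=0$, we have $\theta^r-r\beta\wedge\theta^{r-1}=(\theta-\beta)^r$. Thus, for $\sigma$-a.e.\ $z$, $\eta$ is a Hermitian form in $c$ with trace $r$ and eigenvalues in $[0,1]$. Its vector of eigenvalues is an average of vectors with $r$ entries $1$ and all other entries $0$. Hence
\begin{equation}\label{eta}
\eta\preceq\tau_r,\quad\mbox{and $\eta$ is independent of $\rho$.}
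\end{equation}

Fix $t\in\R$, define $R>0$ by $t=\half\log R-\half H_r$, and let
$$b(\rho)=\int_0^1\Big(\half\log\big((1-x)\rho+Rx\big)-t\Big)(1-x)^{r-1}\,dx.$$
This function is continuous, increasing and concave on $[0,\infty)$, and smooth on $(0,\infty)$. Since $r\int_0^1(1-x)^{r-1}\log x\,dx=-H_r$, we have $b(0)=0$. Integration by parts in $x$ gives
\begin{equation}\label{ode}
\half\log\rho-t=(\rho-R)\,b'(\rho)+r\,b(\rho).
\end{equation}
Formula \eqref{ibp} holds for this $b$: apply it to $b(\cdot+\delta)-b(\delta)$ and let $\delta\downarrow0$, using monotone convergence on the left. Combining it with \eqref{ode}, we obtain almost surely
$$u-t=\int(\rho+\eta-R)\,b'(\rho)\,d\sigma.$$
Since $b'\ge0$, it follows from \eqref{eta} that
\begin{equation}\label{stop}
\E(u-t)_+\le\int\E\big[(\rho+\eta-R)_+b'(\rho)\big]d\sigma\le\E\big[(\tau_1+\tau_r-R)_+b'(\tau_1)\big],
\end{equation}
where $\tau_1$ and $\tau_r$ are independent.

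Write $\tau=\tau_1+\tau_r$ and $\tau_1=\tau x$. Then $\tau$ has the law of $\tau_{r+1}$, and $x$ is independent of $\tau$ with density $r(1-x)^{r-1}$ on $[0,1]$. By \eqref{ode},
$$(\tau-R)\,b'(\tau x)=\half\log(\tau x)-t+\big[\tau(1-x)b'(\tau x)-rb(\tau x)\big].$$
The bracket, multiplied by $(1-x)^{r-1}$, is the $x$-derivative of $(1-x)^rb(\tau x)$, so it has mean zero in $x$. The mean in $x$ of the left side is therefore $\half\log\tau-\half H_r-t$, which has the sign of $\tau-R$. Hence the right side of \eqref{stop} equals $\E(\half\log\tau_{r+1}-\half H_r-t)_+$. The two variables in the lemma have the same mean $\half\E\log\tau_1$, so the proof is complete.
\end{proof}

Each $\Delta_j$ will be a difference of two variables of this kind, and we need to separate them. We call a plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$ {\it log-homogeneous\/} if $u(\zeta c)=u(c)+\log|\zeta|$ for $\zeta\in\C$. Barthe and Cordero-Erausquin \cite{BC} proved a Gaussian correlation inequality which implies that two such functions have nonnegative covariance. We need a statement about all convex functions. We obtain one after adding independent noise, by combining a theorem of Berndtsson \cite{Be} with Royen's device \cite{Ro} of differentiating a Laplace transform.

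\begin{lem}\label{decouple}
Let $u,v$ be log-homogeneous plurisubharmonic functions on $\C^n$. Let $c,c'$ be standard Gaussian vectors, and let $c,c',\La_1$ be independent. Then
$$u(c)-v(c)+\La_1\ \preceq\ u(c)-v(c')+\La_1.$$
\end{lem}

\begin{proof}
Write $\La_1=\log|\zeta/\zeta'|$ with $\zeta,\zeta'$ independent standard complex Gaussian variables. The left side is then $u(\zeta c)-v(\zeta'c)$. For any two integrable variables $U,V$,
$$\E(U-V-t)_+=\int_\R\big[\Prob(V<x)-\Prob(U<x+t,\,V<x)\big]\,dx.$$
So it suffices to prove, for sets $K=\{u<x\}$ and $K'=\{v<x'\}$, that
\begin{equation}\label{pqd}
\Prob(\zeta c\in K,\ \zeta'c\in K')\ge\Prob(\zeta c\in K)\,\Prob(\zeta'c\in K').
\end{equation}
We may assume that $K$ and $K'$ are bounded, by replacing $u$ with $\max(u,\log|c|-l)$, doing the same for $v$, and letting $l\to\infty$.

Let $\gamma_\Sigma$ denote the centered complex Gaussian law with covariance $\Sigma\ge0$. We claim that $\gamma_\Sigma(K)$ is nonincreasing in $\Sigma$. Given matrices $A,A'$, consider the pseudoconvex domain
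$$\{(w,y,y')\in\C\times\C^n\times\C^n:u(Ay+wA'y')<x\}$$
with the weight $|y|^2+|y'|^2$. By \cite[Th.~1.1]{Be}, the logarithm of the weighted Bergman kernel of the slice over $w$, evaluated at the origin, is subharmonic in $w$. The slices are balanced, so this kernel is a constant multiple of $1/\gamma_{AA^*+|w|^2A'A'^*}(K)$. A radial subharmonic function on $\C$ is nondecreasing in $|w|$, and the claim follows.

Fix $\ep>0$, and put $f(\Sigma)=\gamma_{\Sigma+\ep I}(K)$ and $g(\Sigma)=\gamma_{\Sigma+\ep I}(K')$. By Fourier inversion,
$$f(\Sigma)=\int_{\C^n}e^{-a^*\Sigma a}\alpha(a)\,da,\qquad g(\Sigma)=\int_{\C^n}e^{-b^*\Sigma b}\beta(b)\,db,$$
with real, rapidly decreasing functions $\alpha,\beta$. By the claim, the gradient $f'(\Sigma)=-\int aa^*e^{-a^*\Sigma a}\alpha(a)\,da$ is negative semidefinite, and so is $g'(\Sigma)$.

For $0\le t\le1$, let $y,z$ be jointly Gaussian standard vectors with $\E\,yz^*=\sqrt t\,I$, and let $J(t)=\E\,f(yy^*)g(zz^*)$. We have
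$$\E\,e^{-|a^*y|^2-|b^*z|^2}=Q^{-1},\qquad Q=(1+|a|^2)(1+|b|^2)-t|a^*b|^2\ge1.$$
If $(\tilde y,\tilde z)$ is an independent copy of $(y,z)$, it follows that
$$J'(t)=\iint\frac{|a^*b|^2}{Q^2}\,\alpha(a)\beta(b)\,da\,db
=\E\tr\big[f'(yy^*+\tilde y\tilde y^*)\,g'(zz^*+\tilde z\tilde z^*)\big]\ge0.$$
Thus $J(1)\ge J(0)$. Now $f(cc^*)$ is the mean over $\zeta$ of $(1_K*\gamma_{\ep I})(\zeta c)$, and similarly for $g$. Since $1_K*\gamma_{\ep I}\to1_K$ almost everywhere and $\zeta c$ has a density, letting $\ep\to0$ gives \eqref{pqd}.
\end{proof}

The noise in Lemma \ref{decouple} costs nothing, because the last section of the system supplies it.

\medskip\noindent{\it Proof of \eqref{cx}:\/} Here all the $\theta_j$ equal one form $\theta$. The forms $T_\pm=\half(\Om\pm dd^c\phi)$ are closed and weakly positive. Let $r=k-j$. The positive measures $\sigma_\pm=T_\pm\wedge\theta^r$ on $W_{j-1}$ both have mass $\half\int_{\wt M}\Om\wedge\theta^{k-1}$. This number is nonrandom and independent of $j$, and it is at most $\half D(\phi)$ by \eqref{massD}. If it vanishes, then $X=0$. Otherwise we scale $\phi$ to make it $1$, and it suffices to show that $X\preceq\La_k$.

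Condition on $s_1,\dots,s_{j-1}$. Then $\Delta_j=u_+(c)-u_-(c)$, where $c$ is the coefficient vector of $s_j$ and $u_\pm=\int\log|\xi^j_z|\,d\sigma_\pm$. These functions are plurisubharmonic and log-homogeneous. Take the variables $Y_r$ of \eqref{bartlett} independent of the sections, and note that $Y_0$ has the law of $\La_1$. For $j=k$, Lemma \ref{logistic} gives $\Delta_k\preceq Y_0$. For $j<k$, Lemma \ref{decouple} and two applications of Lemma \ref{oneside} give
$$\Delta_j+Y_0\ \preceq\ u_+(c)-u_-(c')+Y_0\ \preceq\ Y_r+Y_0.$$
Using these conditional inequalities for $j=k,k-1,\dots,1$ in turn, we conclude that
$$X\preceq\sum_{j\le k-1}\Delta_j+Y_0\preceq\sum_{j\le k-2}\Delta_j+Y_1+Y_0\preceq\dots\preceq Y_{k-1}+\dots+Y_0.$$
By \eqref{bartlett}, the last sum has the law of $\La_k$.\qed

\section{The variance estimates}\label{s-var}

We now prove \eqref{varL} and \eqref{varE}. The seminorm $\|\phi\|_L$ does not provide a decomposition into closed positive forms. In its place we use the following signed version of Lelong's monotonicity formula.

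\begin{lem}\label{lelong}
Suppose that the $k$ ensembles coincide, and let $r=k-j$. For each $z\in W_{j-1}$ and almost every $t\in(0,1)$,
$$\big|\nu_j\{w:P(z,w)^2>t\}\big|\le\half\|\phi\|_L\,(1-t)^r.$$
\end{lem}

\begin{proof}
For $r=0$ this follows from \eqref{massL}, since $\nu_j$ has mass $0$. Let $r\ge1$. Choose the orthonormal basis of the divided ensemble so that $S_1,\dots,S_n$ vanish at $z$, and put $\varrho=\sum_{i\ge1}|S_i/S_0|^2$. Then $P(z,\cdot)^2=1/(1+\varrho)$, so the set in question is $O=\{\varrho<a\}\cap W_{j-1}$ with $a=(1-t)/t$. By Sard's theorem, we may assume that $a$ is a regular value of $\varrho$ on $W_{j-1}$.

Let $\theta_\ep$ be the form given by the inner product for which $\sqrt\ep S_0,S_1,\dots,S_n$ is orthonormal. Near $\overline O$ we have $\theta_\ep=\half dd^c\log(\ep+\varrho)$, and $\ep=1$ gives $\theta$. Since $d\varrho$ restricts to $0$ on $\partial O$, Stokes' theorem yields
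$$\int_Odd^c\phi\wedge\theta_\ep^r=\frac1{2^r(\ep+a)^r}\int_{\partial O}dd^c\phi\wedge d^c\varrho\wedge(dd^c\varrho)^{r-1}.$$
Therefore
$$\nu_j(O)=\left(\frac{\ep+a}{1+a}\right)^r\int_Odd^c\phi\wedge\theta_\ep^r.$$
The measure $dd^c\phi\wedge\theta_\ep^r$ on $W_{j-1}$ has mass $0$, so by \eqref{massL} the last integral has modulus at most $\half\|\phi\|_L$. Let $\ep\to0$ and note that $a/(1+a)=1-t$.
\end{proof}

\noindent{\it Proof of \eqref{varL}:\/} Again it suffices to treat $N=1$. By \cite[\S3]{SZ2}, the covariance of $\log|\xi_z|$ and $\log|\xi_w|$ is $\frac14\Li(P(z,w)^2)$, where $\Li(x)=\sum_{l\ge1}x^l/l^2$. Lemma \ref{lelong} gives
\begin{align*}
\left|\int\Li(P(z,w)^2)\,d\nu_j(w)\right|
&=\left|\int_0^1\frac{-\log(1-t)}t\,\nu_j\{P(z,\cdot)^2>t\}\,dt\right|\\
&\le\frac{\|\phi\|_L}2\int_0^1\frac{-\log(1-t)}t(1-t)^r\,dt
=\frac{\|\phi\|_L}2\sum_{l>r}\frac1{l^2}.
\end{align*}
Integrating in $z$ against $|\nu_j|$ and using \eqref{massL}, we get $\E\Delta_j^2\le\frac18\|\phi\|_L^2\sum_{l>r}l^{-2}$. The $\Delta_j$ are orthogonal, so summing over $r=0,\dots,k-1$ gives \eqref{varL}.\qed

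\medskip\noindent{\it Proof of \eqref{varE}:\/} Since $\scal$ generates $E$, the incidence variety $I=\{(z,[s]):s(z)=0\}$ is a submanifold of $M\times\PP(\scal)$. Its class is $\sum_ic_{k-i}(E)H^i$, where $H$ is the hyperplane class. Let $p_1,p_2$ be its two projections. The current $p_{2*}p_1^*\phi$ is given by the function $\Phi([s])=(Z_s,\phi)$, defined almost everywhere.

The $(1,1)$-currents $\half p_{2*}p_1^*(\Om\pm dd^c\phi)$ are closed and positive, and their difference is $dd^c\Phi$. Both have degree $\half\int_M\Om\wedge c_{k-1}(E)$. If this degree is $0$, then $\Phi$ is constant. Otherwise we scale it to $1$. The two currents then have log-homogeneous plurisubharmonic potentials $u_\pm$ on $\scal$, and $\Phi=u_+-u_-+\mbox{const}$ almost everywhere. By Lemma \ref{decouple} with $\Psi(x)=x^2$ (or by \cite{BC}),
$$\var\Phi\le\var u_++\var u_-.$$
It remains to show that $\var u\le\pi^2/24$ for every log-homogeneous plurisubharmonic function $u$.

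Let $y,z$ be independent standard Gaussian vectors, and let $(a,b)$ be independent of them and uniform on the unit sphere of $\C^2$. Then $ay+bz$ and $-\bar by+\bar az$ are again independent standard Gaussian vectors. For almost all $y,z$, the Riesz representation on $\C\PP^1$ gives
$$u(ay+bz)=\mbox{const}+\int\log|\ell(a,b)|\,d\mu(\ell),$$
where $\mu$ is a probability measure on the linear forms of norm one. For each such $\ell$, the vector $(\ell(a,b),\ell(-\bar b,\bar a))$ is uniform on the unit sphere, so $\log|\ell(a,b)/\ell(-\bar b,\bar a)|$ has the law of $\La_1$. By Jensen's inequality,
$$2\var u=\E\big[u(ay+bz)-u(-\bar by+\bar az)\big]^2\le\E\La_1^2=\pi^2/12,$$
as required.\qed

\section{Extremal ensembles}\label{s-ext}

All our optimality statements come from one construction. In this section, systems of sections are written as columns.

\begin{prop}\label{ext}
Let $A$ be a $k\times k$ matrix whose entries are jointly centered complex Gaussian, and let $A'$ be an independent copy. Assume that almost surely $A$ is invertible and $A^{-1}A'$ has distinct eigenvalues. For large $N$, let $g$ be an independent system of $k$ i.i.d.\ sections with a Gaussian law on all of $H^0(M,L^N)$. Given $\phi$, one can choose nonrandom
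$$n<N,\quad p,q\in H^0(M,L^n),\quad a\in H^0(M,L^{N-n})^k,\quad \ep>0,$$
all depending on $N$, such that the systems $\s_N=(pA+qA')a+\ep g$ satisfy
$$N(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)\to\half\|\phi\|_L\log\left|\frac{\det A}{\det A'}\right|\quad\mbox{in probability.}$$
\end{prop}

\begin{proof}
Fix a metric $h$ on $L$ with positive Chern form $\theta$, and put $\nu=dd^c\phi\wedge\theta^{k-1}$. We shall use the following facts about the $L^2$ inner products of a positively curved metric \cite{Ti,Ze}. The logarithm of the Szeg\H o kernel on the diagonal is $O(\log N)$, and the expected zero form divided by $N$ converges uniformly to the Chern form.

\smallskip{\it Step 1.\/} Fix $n$ and sections $p,q$ of $L^n$ with smooth, transversal zero divisors, and let
$$Y_{p,q}=\int_M\log|\det(pA+qA')|_h\,d\nu.$$
We show that $a$, $\ep$ and constants $C_N$ can be chosen so that $N^{1-k}(Z_{\s_N},\phi)-C_N\to Y_{p,q}$ in probability.

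Put $N'=N-n$. For the moment, let $a$ be random, with i.i.d.\ components for the $L^2$ inner product of $h$ on $H^0(M,L^{N'})$. Condition on $A,A'$, write $A^{-1}A'=S\operatorname{diag}(\la_i)S^{-1}$, and put $b=S^{-1}a$. Up to the constant matrix $AS$, the system $(pA+qA')a$ has components $(p+\la_iq)b_i$. The law of $A'$ is invariant under multiplication by unimodular scalars, so the $\la_i$ almost surely avoid any given finite set. By Bertini's theorem, the hypersurfaces $V_i=\{p+\la_iq=0\}$ are thus almost surely smooth. Let
$$\Gamma_i=V_i\cap\{b_l=0\mbox{ for all }l\ne i\},\qquad T_0=Z_a+\sum_i[\Gamma_i].$$
Let $O$ be the complement of $\{p=q=0\}\cup\bigcup_i(Z_a\cap V_i)$. For almost all $a$, the system $(pA+qA')a$ vanishes transversally in $O$, its zero current there is $T_0$, and $T_0$ has no mass outside $O$.

Let $\ep\to0$ along a sequence. By the implicit function theorem, every weak limit $T$ of $Z_{\s_N}$ agrees with $T_0$ on $O$, so $T-T_0$ is a positive current. Its mass is determined by cohomology:
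$$(T-T_0,\theta^{m-k})=\big(N^k-N'^k-knN'^{k-1}\big)\int_M\theta^m=O(N^{k-2}).$$
Hence we can choose $\ep=\ep_N$ so small that $N^{1-k}(Z_{\s_N}-T_0,\phi)\to0$ in probability.

Given $A,A'$, the span of $(b_l)_{l\ne i}$ has the same law as the span of $k-1$ components of $a$. If $k\ge2$, Theorem \ref{main} on the manifold $V_i$ shows that $\int_{\Gamma_i}\phi$ has variance $O(N^{2k-4})$. If $k=1$, this integral does not depend on $a$. In either case, \eqref{crofton} gives
$$N^{1-k}\int_{\Gamma_i}\phi\to\int_{V_i}\phi\wedge\theta^{k-1}=n\int_M\phi\wedge\theta^k+\int_M\log|p+\la_iq|_h\,d\nu$$
in probability. We sum over $i$ and recall that $\nu$ has mass $0$. The result is that
$$N^{1-k}(Z_{\s_N}-Z_a,\phi)-kn\int_M\phi\wedge\theta^k\to Y_{p,q}$$
in probability, jointly in $a,A,A',g$. By Fubini's theorem, the same holds along some nonrandom sequence $a=a_N$. This completes Step 1.

\smallskip{\it Step 2.\/} Let $f$ be the smooth density $\nu/\theta^m$, multiplied by a positive constant so small that $\theta+dd^cf>0$. Take Gaussian sections $p_n$ and $q_n$ of $L^n$ for the $L^2$ inner products of the metrics $|\cdot|_he^{-f}$ and $|\cdot|_h$, respectively. The bound on the Szeg\H o kernels shows that
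$$\E\int_M\Big|\frac1n\log|p_n/q_n|-f\Big|\,\theta^m\to0.$$
So there are nonrandom $p_n,q_n$, with smooth transversal divisors, such that $\frac1n\log|p_n/q_n|\to f$ in $L^1$.

In a local frame, let $(\alpha_n,\beta_n)$ be the unit vector in the direction of $(p_n,q_n)$. Then $\beta_n\to0$ in measure for the positive part $\nu_+$ of $\nu$, and $\alpha_n\to0$ in measure for $\nu_-$. Up to an additive constant,
$$Y_{p_n,q_n}=\int_M\log|\det(\alpha_nA+\beta_nA')|\,d\nu.$$
For every unit vector $(\alpha,\beta)$, the matrix $\alpha A+\beta A'$ has the law of $A$. The variables $\log|\det(\alpha A+\beta A')|$ are therefore uniformly integrable. They tend in $L^1$ to $\log|\det A|$ as $\beta\to0$, and to $\log|\det A'|$ as $\alpha\to0$. Thus, up to additive constants,
$$Y_{p_n,q_n}\to\half|\nu|(M)\,\log|\det A/\det A'|\quad\mbox{in }L^1.$$

\smallskip{\it Step 3.\/} Choose $\theta$ so that $|\nu|(M)$ approaches $\|\phi\|_L$, and take a diagonal sequence. We obtain systems $\s_N$ and constants $C_N$ such that $U_N=N^{1-k}(Z_{\s_N},\phi)-C_N$ converges in probability to the limit in the proposition. That limit has mean zero. The variances of the $U_N$ are bounded by \eqref{varE}, since $c_{k-1}((L^N)^{\oplus k})=kN^{k-1}c_1(L)^{k-1}$. It follows that $U_N$ is bounded in $L^2$, and hence $\E U_N\to0$. This proves the proposition.
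\end{proof}

\noindent{\it End of the proofs of Theorems \ref{exact} and \ref{indep}:\/} If $A=G$, the components of $\s_N$ are i.i.d., each with the Gaussian law of an inner product on $H^0(M,L^N)$. Fatou's lemma and \eqref{varL} then give the limit in Theorem \ref{exact}. If $A$ is diagonal with i.i.d.\ standard entries, the components are independent, and the limit in Proposition \ref{ext} has the law of the right side of \eqref{cxindep}.\qed

\medskip\noindent{\it End of the proofs of Theorems \ref{main} and \ref{bundle}:\/} We first show that $\|\phi\|_L/D(\phi)$ can be arbitrarily close to $1$. Let
$$M=\C\PP^1\times\C\PP^{k-1}\times\C\PP^{m-k},\qquad L={\mathcal O}(1,1,1),$$
and let $\om_1,\om_2,\om_3$ be the Fubini--Study forms of the factors, representing their hyperplane classes. Choose a smooth real function $f$ on $\C\PP^1$ with $\int|dd^cf|=1$, and a K\"ahler form $\alpha\ge|dd^cf|$ on $\C\PP^1$ with $\int\alpha\le1+\delta$. Put
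$$\phi=f\,\om_3^{m-k},\qquad\om=\alpha+\delta\om_2+R\om_3.$$
Taking $\theta=\om_1+\om_2+\om_3$, we see that $\|\phi\|_L\ge1$. On the other hand, $\|dd^c\phi\|_\infty\le1/((m-k+1)R^{m-k})$, and
$$\int_M\om^{m-k+1}\wedge c_1(L)^{k-1}=(m-k+1)R^{m-k}\Big(\int\alpha+(k-1)\delta+O(1/R)\Big).$$
So $D(\phi)\le1+k\delta+O(1/R)$, as desired.

Now apply Proposition \ref{ext} to these examples with $A=G$, and regard $L^N$ as the ample bundle. After scaling $\phi$, we obtain base point free data with $D(\phi)=1$ for which $X$ converges in law to $\half\La_k$. Subtracting an affine function, we may assume that $\Psi\ge0$. Fatou's lemma then gives the last assertion of Theorem \ref{main}.

For Theorem \ref{bundle}, take $A=\zeta I+\delta'G$, with $\zeta$ an independent standard complex Gaussian variable. As $\delta'\to0$, the variable $\log|\det A/\det A'|$ tends in law to $k\La_1$, and $\var(\half k\La_1)=\frac{\pi^2}{48}k^2$. Since $c_{k-1}(L^{\oplus k})=kc_1(L)^{k-1}$, Fatou's lemma shows that the constant in \eqref{varE} cannot be lowered.\qed

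\section{Almost sure convergence of zeros}

It remains to deduce Corollary \ref{as}. Write $X_N=N(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)$. If $\|\phi\|_L=0$, then $X_N=0$ by \eqref{cxindep}. Otherwise, given $c>1$, choose $\mu<1$ with $\mu c>1$. By \eqref{cxindep},
$$\E\,e^{\pm4\mu X_N/\|\phi\|_L}\le\big(\Gamma(1+\mu)\Gamma(1-\mu)\big)^k.$$
Hence $\Prob\big(|X_N|>\frac c4\|\phi\|_L\log N\big)=O(N^{-\mu c})$. The Borel--Cantelli lemma gives the first assertion on letting $c\downarrow1$.

For correlated systems, \eqref{varE} gives $\var(\wt Z_{\s_N},\phi)=O(N^{-2})$. As in \cite[\S4]{Sh}, the variances are summable, so $(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)\to0$ almost surely for all $\phi$ in a countable dense set of test forms. The masses of the currents $\wt Z_{\s_N}$ are bounded, and weak$^*$ convergence follows.\qed

\end{document}
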